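\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Itheorem}{Main results (informal summary)}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\per}{\textup{per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\El}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
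\newcommand{\Ha}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\unu}{\underline{u}}
\newcommand{\ovu}{\overline{u}}

\title{Switching waves and collapsed snaking of dark pulses\\ in the Lugiato--Lefever equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dark-pulse frequency combs in Kerr resonators with normal dispersion are understood, on numerical grounds, as pairs of switching waves that lock near a Maxwell point and are organized by collapsed snaking. We prove that this scenario occurs in the Lugiato--Lefever equation with constant forcing. We construct an analytic curve of Maxwell points, carrying asymptotically stable switching waves, which starts at the onset of bistability and continues past the point where the tails become oscillatory. For an open interval of detunings we then obtain a collapsed snaking branch of dark pulses and determine the stability along it. In particular, infinitely many stable dark pulses coexist at the Maxwell point, and long resonators support arbitrarily many stable dark frequency combs. Damping and forcing are of order one, and the proof is not computer-assisted. It rests on two observations. In a rotated frame, the stationary equation is cooperative up to the onset of oscillatory tails. Moreover, although the evolution has no comparison principle, total positivity and a Krein index count force all critical eigenvalues to be real.
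\end{abstract}

\section{Introduction}

We study fronts and dark pulses in the Lugiato--Lefever equation~\cite{LL} with normal dispersion and constant forcing,
\begin{align}\label{eq:LLE}
\iu u_t = u_{xx} + (\zeta-\iu)u - |u|^2u + \iu f,
\end{align}
where $u\colon\R\times\R\to\C$ is the optical field, $\zeta>0$ is the detuning, and $f>0$ is the pump amplitude. The dispersion and damping coefficients have been scaled to one.

Equation~\eqref{eq:LLE} is the standard model for a Kerr ring resonator with normal dispersion driven by a single laser. For $\zeta>\sqrt3$ and $f$ in a suitable interval it has three constant states, of low, intermediate, and high intensity. Fronts joining the low and the high state are called \emph{switching waves}~\cite{Coen}. They are the building blocks of the dark-pulse frequency combs seen in experiments~\cite{Xue}. The accepted explanation of these combs, developed by Parra-Rivas, Knobloch, Gomila, and Gelens~\cite{PKGG} and reviewed in~\cite{HTK,Murdoch}, runs as follows. The speed of a switching wave vanishes at a distinguished pump amplitude, the \emph{Maxwell point}. Near this point, two switching waves can lock through their oscillatory tails and form a dark pulse. As the width of the pulse grows, the corresponding pump amplitude oscillates about the Maxwell point with exponentially decreasing amplitude, and stability changes at every turn. This bifurcation structure is known as \emph{collapsed snaking}.

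The evidence for this description is numerical and formal. The equation has no known Lyapunov functional or comparison principle, and its stationary version has no known first integral. Thus, there is no equal-energy rule that produces a Maxwell point. Knobloch and Wagenknecht~\cite{KW} proved that snaking occurs in reversible systems near a heteroclinic cycle involving a saddle-focus, but the cycle and its nondegeneracy are hypotheses of their theory. We are not aware of a proof that~\eqref{eq:LLE} has such a cycle, or a stable switching wave, for any value of the parameters.

Earlier rigorous work on Lugiato--Lefever patterns has taken other routes. Small-amplitude solutions were obtained by local bifurcation theory~\cite{Godey,DH}, and global branches of periodic solutions were found in~\cite{MR}. For anomalous dispersion, stable bright pulses and combs bifurcate from the soliton of the nonlinear Schr\"odinger (NLS) equation~\cite{Bengel,BdR25}. The starting point of the present paper is the work of Bengel and de Rijk~\cite{BdR26}, who construct dark pulses near the NLS limit by concatenating black solitons that are pinned by a periodic forcing. They leave the stability of these pulses open, and they list the construction of dark combs under constant forcing as an open problem. Here we treat constant forcing, away from the NLS limit, and establish the switching-wave mechanism itself.

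\begin{Itheorem}
There exist $\zeta_*\in(\frac74,\frac{16}9)$ and $\delta>0$ such that the following hold.
\begin{itemize}
\item[(i)] \emph{(Switching waves).} For every $\zeta\in(\sqrt3,\zeta_*+\delta)$, equation~\eqref{eq:LLE} has a Maxwell point. The switching wave is asymptotically stable, and its speed changes sign at this point.
\item[(ii)] \emph{(Collapsed snaking).} For every $\zeta\in(\zeta_*,\zeta_*+\delta)$, a branch of dark pulses undergoes collapsed snaking, with alternating stability. Infinitely many stable dark pulses coexist at the Maxwell point.
\item[(iii)] \emph{(Dark frequency combs).} For the same detunings, and for pump amplitudes close to the Maxwell point, any prescribed number of stable dark combs coexist in every sufficiently long resonator.
\end{itemize}
\end{Itheorem}

\begin{Remark}
The number $\delta$ is not explicit. Thus, we prove collapsed snaking on an interval of detunings beginning at the onset of oscillatory tails, whereas the computations in~\cite{PKGG} show it for much larger detunings too. That range remains open. The arguments in Section~\ref{sec:pulses} apply to any front that has oscillatory tails and is regular in the sense of Section~\ref{sec:stab}, so what remains there is a question about a single front.
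\end{Remark}

\paragraph*{Function spaces.} We identify $\C$ with $\R^2$ and complexify when discussing spectra. Inequalities between vectors are componentwise, and strict inequalities are strict in both components. We write $v\cdot w=v_1w_1+v_2w_2$, also for complex vectors, and $\langle\cdot,\cdot\rangle$ for the $L^2$-pairing. The space $C_b^k$ consists of the functions whose derivatives up to order $k$ are bounded and continuous.

\paragraph*{Outline of paper.} Section~\ref{sec:main} contains the precise statements and the strategy of proof. Monotone switching waves are constructed in Section~\ref{sec:exist}. In Section~\ref{sec:stab} we prove their stability and continue them into the oscillatory regime. Section~\ref{sec:pulses} treats dark pulses and combs. Two elementary computations are given in Appendix~\ref{app}.

\section{Main results}\label{sec:main}

Set $N(u)=(|u|^2-\zeta+\iu)u-\iu f$. Then~\eqref{eq:LLE} reads $u_t=\iu(-u_{xx}+N(u))$, and its stationary solutions solve
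\begin{align}\label{eq:ODE}
u''=N(u).
\end{align}
The constant solutions are $u=\iu f/(I-\zeta+\iu)$, where the intensity $I=|u|^2$ obeys
\begin{align}\label{eq:cubic}
I\big((I-\zeta)^2+1\big)=f^2.
\end{align}
Let $\mathcal P$ be the set of $(\zeta,f)$ for which~\eqref{eq:cubic} has three real roots $I_-<I_m<I_+$, and denote the corresponding states by $u_-,u_m,u_+$. On $\mathcal P$ we have $\zeta>\sqrt3$.

The linearization of~\eqref{eq:LLE} about a stationary solution $\unu$ is
\begin{align*}
\El=J\A,\qquad \A=-\partial_x^2+DN(\unu),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{align*}
For a wave of speed $c$ we work in the co-moving frame and add $c\partial_x$ to $\El$. We call a nonconstant solution \emph{spectrally stable} if, for some $\eta>0$, the $L^2$-spectrum of $\El$ in $\{\Re\lambda\ge-\eta\}$ consists only of the translational eigenvalue $0$, and this eigenvalue is algebraically simple.

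\subsection{Switching waves}

\begin{Theorem}[Maxwell curve and switching waves]\label{thm:front}
There exist $\zeta_*\in(\frac74,\frac{16}9)$, $\delta>0$, and a real-analytic function $f_M\colon(\sqrt3,\zeta_*+\delta)\to(0,\infty)$ with graph in $\mathcal P$ such that the following hold for each $\zeta\in(\sqrt3,\zeta_*+\delta)$.
\begin{itemize}
\item[(i)] \emph{(Maxwell point).} For $f=f_M(\zeta)$, equation~\eqref{eq:LLE} has a spectrally stable stationary solution $U$ with $U(x)\to u_\pm$ as $x\to\pm\infty$.
\item[(ii)] \emph{(Traveling fronts).} For $f$ near $f_M(\zeta)$, the front $U$ continues to a spectrally stable traveling front from $u_-$ to $u_+$. Its speed $c(f)$ is analytic, with $c(f_M(\zeta))=0$ and $c'(f_M(\zeta))<0$.
\item[(iii)] \emph{(Tails).} If $\zeta\le\zeta_*$, then $I_-\ge1$ at the Maxwell point and $|U|$ is strictly increasing. If $\zeta>\zeta_*$, then $I_-<1$ and $|U(x)|^2-I_-$ changes sign infinitely often as $x\to-\infty$.
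\end{itemize}
\end{Theorem}

\subsection{Dark pulses and frequency combs}

Fix $\zeta\in(\zeta_*,\zeta_*+\delta)$, write $f_M=f_M(\zeta)$, and let $I_-$ be the low intensity at the Maxwell point. The spatial eigenvalues of $u_-$ are $\pm\nu$ and $\pm\bar\nu$, where
\begin{align}\label{eq:nu}
\nu=\alpha+\iu\beta,\qquad \nu^2=2I_--\zeta+\iu\sqrt{1-I_-^2},\qquad \alpha,\beta>0.
\end{align}

\begin{Theorem}[Collapsed snaking]\label{thm:snake}
Let $\zeta\in(\zeta_*,\zeta_*+\delta)$. There exist $C,L_0>0$, $\chi\in\C\setminus\{0\}$, and a $C^1$-curve $[L_0,\infty)\to\R\times C_b^2(\R)$, $L\mapsto(f_L,u_L)$, with the following properties.
\begin{itemize}
\item[(i)] \emph{(Approximation).} The function $u_L$ is an even stationary solution to~\eqref{eq:LLE} with $f=f_L$. It converges to the high state as $|x|\to\infty$, and
\begin{align*}
\sup_{x\in\R}\big|u_L(x)-U(|x|-L)\big|\le C\eu^{-\alpha L}.
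\end{align*}
\item[(ii)] \emph{(Snaking).} As $L\to\infty$,
\begin{align*}
f_L=f_M+\Re\big(\chi\eu^{-2\nu L}\big)+\Oh(\eu^{-3\alpha L}),\qquad
\partial_Lf_L=-2\Re\big(\nu\chi\eu^{-2\nu L}\big)+\Oh(\eu^{-3\alpha L}).
\end{align*}
\item[(iii)] \emph{(Stability).} If $\partial_Lf_L<0$, then $u_L$ is spectrally stable. If $\partial_Lf_L>0$, then the linearization about $u_L$ has a positive eigenvalue.
\end{itemize}
In particular, for $f=f_M$ there are infinitely many spectrally stable dark pulses, no two of which are translates of each other.
\end{Theorem}

A resonator of circumference $T$ is described by~\eqref{eq:LLE} with $T$-periodic boundary conditions.

\begin{Corollary}[Dark frequency combs]\label{cor:combs}
Let $\zeta\in(\zeta_*,\zeta_*+\delta)$ and $M\in\N$. There exist $\eps,T_0>0$ such that for $|f-f_M|<\eps$ and $T\ge T_0$ equation~\eqref{eq:LLE} has $M$ stationary $T$-periodic solutions that are spectrally stable in $L^2_\per(0,T)$. Each consists of one dark pulse per period, and no two are translates of each other.
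\end{Corollary}

In all these statements, spectral stability implies nonlinear stability.

\begin{Proposition}[Asymptotic stability]\label{prop:nonlinear}
Let $\unu$ be one of the spectrally stable fronts, pulses, or combs above. Let $H^1$ stand for $H^1(\R)$ or, for a comb, $H^1_\per(0,T)$. There exist $C,\eps,\eta>0$ such that for $\|v_0\|_{H^1}\le\eps$ the solution to~\eqref{eq:LLE} with $u(0)=\unu+v_0$ is global and, in the co-moving frame,
\begin{align*}
\|u(t)-\unu(\cdot+\gamma_\infty)\|_{H^1}\le C\eu^{-\eta t}\|v_0\|_{H^1},\qquad t\ge0,
\end{align*}
for some $\gamma_\infty\in\R$ with $|\gamma_\infty|\le C\|v_0\|_{H^1}$.
\end{Proposition}

\subsection{Method of proof and challenges}

It would not suffice to perturb from the onset of bistability at $\zeta=\sqrt3$. For $\zeta\le\frac74$ the tails are monotone and the pulses formed from two distant fronts are unstable; see Remark~\ref{rem:monotone}. We have to follow the front to a point where $I_-=1$, at which the spatial eigenvalues of $u_-$ collide, and there is no small parameter at that point.

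The first observation is that~\eqref{eq:ODE} is a cooperative system on an invariant triangle, after a rotation of the complex plane, as long as $I_-\ge1$. The limiting case $I_-=1$ is included. We can then use standard tools for such systems~\cite{VVV}, namely the sliding method~\cite{BN} and the maximum principle for convex sets~\cite{Wein}. Barriers built on an explicit arc through the three constant states show that the curve of Maxwell points can leave the cooperative region only through the line $I_-=1$. Monotonicity of fronts up to a collision of spatial eigenvalues is familiar from the extended Fisher--Kolmogorov equation~\cite{PT,vdB}, where, unlike here, symmetry and a first integral are available.

Cooperativity makes the front stable for the parabolic equation $u_t=u_{xx}-N(u)$. This does not imply stability for~\eqref{eq:LLE}, where Hopf instabilities do occur at larger detuning~\cite{PKGG}. The operator $\El+1$ is Hamiltonian, but its energy has infinite Morse index, so the index count used for bright pulses in~\cite{Bengel,BdR26} does not apply directly. The second observation is that, on a bounded interval, the eigenvalue problem is equivalent to an integral equation with a totally positive kernel. The theory of Gantmacher and Krein~\cite{GK} then produces as many stable real eigenvalues as the Morse index allows, which leaves no room for unstable ones. The index bound is classical~\cite{KKS}, as is the idea of counting real eigenvalues by following eigenvalue curves~\cite{KM}. Total positivity has been used before in stability theory to locate the spectrum of self-adjoint operators~\cite{Albert}. We have not seen it used to exclude nonreal eigenvalues in this way.

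Once a stable front with oscillatory tails is available, snaking follows by the mechanism of~\cite{KW}, and the critical eigenvalue is found in the spirit of~\cite{Sandstede}. We give a direct proof that yields both at once.

\section{Existence of monotone switching waves}\label{sec:exist}

For $(\zeta,f)\in\mathcal P$, the numbers $d_j=\zeta-I_j$ satisfy $d_->d_m>d_+$ and are the roots of $d^3-\zeta d^2+d+f^2-\zeta$. By Vieta's formulas,
\begin{align}\label{eq:vieta}
I_-=d_m+d_+,\qquad I_-d_-=1-d_md_+.
\end{align}
We work in the parameter region
\begin{align*}
\Rc=\big\{(\zeta,f)\in\mathcal P: I_-\ge1,\ d_+\ge\tfrac13\big\}.
\end{align*}
By~\eqref{eq:vieta} we have $\frac13\le d_j\le\frac89$ on $\Rc$, so $\overline\Rc$ is compact. The set $\overline\Rc\setminus\Rc$ consists of \emph{folds}, where exactly two of the $d_j$ coincide, and of the \emph{cusp} at $\zeta=\sqrt3$, where all three do. On $\mathcal P$, the roots of~\eqref{eq:cubic} lie strictly between $\frac23(\zeta\pm\sqrt{\zeta^2-3})$. Hence,
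\begin{align}\label{eq:small}
I_->1\quad\text{and}\quad d_+>\tfrac13\qquad\text{if }(\zeta,f)\in\mathcal P\text{ and }\zeta\le\tfrac74.
\end{align}

The main result of this section is the following. Monotone fronts are defined after Lemma~\ref{lem:triangle}.

\begin{Proposition}[Existence of monotone fronts]\label{prop:exist}
For $\zeta=\frac74$ there is an $f$ with $(\zeta,f)\in\Rc$ for which~\eqref{eq:ODE} has a monotone front. There is no monotone front for parameters in $\Rc$ that are close to a fold or satisfy $d_+=\frac13$.
\end{Proposition}

\paragraph*{The rotated frame.} We multiply $u$ by a constant phase so that $u_-=\sqrt{I_-/2}\,(1-\iu)$, and we keep the notation $N$ for the rotated nonlinearity. With $u=(u_1,u_2)$,
\begin{align}\label{eq:DN}
DN(u)=\begin{pmatrix}2I-\zeta+q&-(s+1)\\-(s-1)&2I-\zeta-q\end{pmatrix},\qquad
I=|u|^2,\quad q=u_1^2-u_2^2,\quad s=-2u_1u_2.
\end{align}
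Thus,~\eqref{eq:ODE} is cooperative wherever $s\ge1$. Since $q^2+s^2=I^2$, the eigenvalues of $DN(u)$ are $2I-\zeta\pm\sqrt{I^2-1}$. Their product is the derivative of the left-hand side of~\eqref{eq:cubic}, so it is positive at $u_\pm$ and negative at $u_m$. In the fixed rotated frame, the derivative of $N$ with respect to $f$ is the constant vector $-\eb$, where $\eb=(\iu-d_-)u_-/f$. It is a positive multiple of $(1-d_-,1+d_-)$, so
\begin{align}\label{eq:e}
\eb>0\qquad\text{on }\Rc.
\end{align}

We use the coordinates $u=u_-+\sqrt{I_-/2}\,(p,r)$, in which $s=I_-(1+p)(1-r)$. Let
\begin{align*}
h(d)=\frac1{I_-}-\frac{2d}{1+d^2},\qquad \Gamma(d)=u_-\big(1+h(d)(d+\iu)\big).
\end{align*}
For $I_-\ge1$, the function $h$ is decreasing on $[0,1]$ and has a zero $d_0\in(0,1]$. The point $\Gamma(d)$ has coordinates $p=h(d)(1+d)$ and $r=h(d)(1-d)$. The next lemma is proved in Appendix~\ref{app}.

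\begin{Lemma}[An arc through the constant states]\label{lem:arc}
Let $(\zeta,f)\in\overline\Rc$ be different from the cusp. Then $d_+\le d_m\le d_0$, and $\Gamma(d_0)=u_-$, $\Gamma(d_m)=u_m$, $\Gamma(d_+)=u_+$. Moreover,
\begin{align*}
N(\Gamma(d))=\omega(d)\big(\Gamma(d)-u_-\big),\qquad\omega(d)=\frac{(d-d_m)(d-d_+)}{I_-}.
\end{align*}
On $[d_+,d_0]$ both coordinates of $\Gamma$ are strictly decreasing. The arc is the graph $r=R(p)$, $0\le p\le p_+$, of a convex function that is smooth for $p>0$ and satisfies $\frac12pR'\le R\le pR'$ there.
\end{Lemma}

Here and below, $(p_m,r_m)$ and $(p_+,r_+)$ are the coordinates of $u_m$ and $u_+$. Let $\T$ be the closed triangle whose vertices have coordinates $(0,0)$, $(p_+,0)$, and $(p_+,r_+)$. It contains the arc.

\begin{Lemma}[Cooperative structure]\label{lem:triangle}
Let $(\zeta,f)\in\Rc$.
\begin{itemize}
\item[(i)] On $\T$ we have $2I-\zeta>0$, $0\le q<1$, and $s\ge1$. Moreover, $s>1$ on $\T\setminus\{u_-\}$.
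\item[(ii)] The field $-N$ points strictly into $\T$ along the three open edges. For large $K$, the map $u\mapsto u-N(u)/K$ sends $\T$ into itself.
\item[(iii)] The eigenvalues of $DN(u_\pm)$ are positive. The matrix $DN(u_m)$ has a negative eigenvalue with a positive left eigenvector.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $d=d_+\ge\frac13$ and $h=h(d_+)$. Since $I_-\ge1$, we have $h\le I_-h\le(1-d)^2/(1+d^2)\le\frac25$ and $hd\le d(1-d)^2\le\frac4{27}$.

At $u_+$ we find $s/I_-=1+2hd-h^2(1-d^2)>1$. Also $s/I_->1$ at $(p_+,0)$, and $s/I_-=1$ at $(0,0)$. The set $\{p>-1,\ (1+p)(1-r)\ge1\}$ is convex, so $s>I_-$ on $\T\setminus\{u_-\}$. It follows that $2I-\zeta\ge2s-\zeta\ge I_--d_->0$. The function $q=\frac12I_-\big((1+p)^2-(1-r)^2\big)$ is increasing in $p$ and $r$ on $\T$. Hence $0\le q\le2I_-h(1+hd)\le\frac45\cdot\frac{31}{27}<1$. This proves (i).

By (i) and~\eqref{eq:DN}, we have $N_2<N_2(u_-)=0$ on the open horizontal edge and $N_1>N_1(u_+)=0$ on the open vertical edge. For the third edge put $z=u_+-u_-$. Then
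\begin{align*}
\xi\mapsto\Im\big(\bar zN(u_-+\xi z)\big)=\xi|z|^2+\big(|u_-+\xi z|^2-I_-\big)\Im(\bar zu_-)
\end{align*}
is a quadratic polynomial that vanishes at $0$ and $1$ and has leading coefficient $-|z|^2I_-h<0$. So it is positive on $(0,1)$, which means that $-N$ points inward. If $\ell\ge0$ on $\T$ is an affine function vanishing on an edge, then $\nabla\ell\cdot N\le0$ on that edge. Therefore $\nabla\ell\cdot N\le K\ell$ on $\T$ for large $K$, which gives (ii).

The eigenvalues of $DN(u_\pm)$ are real, with positive sum and product. The matrix $DN(u_m)$ has negative determinant and negative off-diagonal entries, so the Perron--Frobenius theorem completes the proof of (iii).
\end{proof}

For $(\zeta,f)\in\Rc$, a \emph{monotone front} is a nondecreasing solution $U\colon\R\to\T$ to~\eqref{eq:ODE} with $U(\pm\infty)=u_\pm$. A \emph{subsolution} is a $\T$-valued function that is $C^1$ and piecewise $C^2$ in the interior of an interval and satisfies $\unu''\ge N(\unu)$ there. \emph{Supersolutions} satisfy the reverse inequality.

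Suppose a supersolution lies above a subsolution. By Lemma~\ref{lem:triangle}(i) and the convexity of $\T$, each component $w$ of their difference satisfies $-w''+Kw\ge0$ for large $K$. So $w$ is positive in the interior or vanishes identically. The same holds for the components of nonnegative solutions to the linearized equation and to its adjoint. We refer to these facts as the strong maximum principle.

\begin{Lemma}[Strict monotonicity and compactness]\label{lem:compact}
A monotone front satisfies $U'>0$ and takes its values in the interior of $\T$.

Let $(\zeta_j,f_j)\in\Rc$ converge to a point of $\Rc$, and let $L_j\in(0,\infty]$ tend to $\infty$. Let $u^j$ be nonconstant, nondecreasing solutions to~\eqref{eq:ODE} on $(-L_j,L_j)$ with values in the corresponding triangles and with $p=p_m$ at $x=0$. Then a subsequence converges uniformly to a monotone front.
\end{Lemma}

\begin{proof}
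Let $U\colon\R\to\T$ be a nonconstant, nondecreasing solution. Then $U'$ solves the linearized equation, so each of its components is positive or zero. If $U_1'\equiv0$, then $(s+1)U_2'\equiv0$, which is impossible. Hence $U_1'>0$, so $s>1$ along $U$, and now $U_2'\equiv0$ is impossible too. Thus $U'>0$, and $U$ avoids the vertices of $\T$. It cannot touch an open edge either, because there the affine function $\ell$ from the previous proof would satisfy $\ell(U)''=\nabla\ell\cdot N<0$ at a minimum.

A subsequence of $u^j$ converges in $C^2_{\rm loc}$ to a nondecreasing solution $U\colon\R\to\T$ with $p=p_m$ at $x=0$. Suppose that $U$ is constant. Then $U\equiv u_m$. Let $-2\sigma<0$ be the eigenvalue and $\wb>0$ the left eigenvector from Lemma~\ref{lem:triangle}(iii). For large $j$, the positive function $y=\wb\cdot(u^j)'$ satisfies $y''\le-\sigma y$ on an arbitrarily long interval, contradicting Sturm's comparison theorem. So $U'>0$, and the limits of $U$ are constant states with $p<p_m$ and $p>p_m$, respectively. Thus $U$ is a monotone front. The convergence is uniform by monotonicity.
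\end{proof}

\paragraph*{Barriers.} We regard $\omega$ as a function on the arc. It is positive between $u_-$ and $u_m$ and negative between $u_m$ and $u_+$. Consider the conditions
\begin{align}
\int_0^{p_m}\omega p\de p&<\frac12\int_{p_m}^{p_+}|\omega|p\de p,\tag{U}\\
\int_{r_m}^{r_+}|\omega|r\de r&<\frac12\int_0^{r_m}\omega r\de r.\tag{D}
\end{align}
Both are open conditions on $\overline\Rc$. At a fold with $d_m=d_-$ we have $p_m=0<p_+$, so (U) holds. At a fold with $d_m=d_+$ we have $r_m=r_+>0$, so (D) holds. In Appendix~\ref{app} we prove the following.

\begin{Lemma}\label{lem:edge}
Condition \textup{(U)} holds at all points of $\Rc$ with $d_+=\frac13$.
\end{Lemma}

\begin{Lemma}[Barriers]\label{lem:barrier}
Let $(\zeta,f)\in\Rc$. If \textup{(U)} holds, there is an even subsolution $\unu<u_+$ on an interval $[-l,l]$ with $\unu(\pm l)=u_-$, $\unu(0)>u_m$, and $N(\unu(0))<0$. If \textup{(D)} holds, there is an even supersolution $\ovu>u_-$ on an interval $[-l,l]$ with $\ovu(\pm l)=u_+$, $\ovu(0)<u_m$, and $N(\ovu(0))>0$.
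\end{Lemma}

\begin{proof}
Assume (U). Put $g(p)=\omega p$ for $p\le p_m$ and $g(p)=\frac12\omega p$ for $p\ge p_m$. Choose $p_1\in(p_m,p_+)$ so close to $p_+$ that $\int_p^{p_1}g<0$ for all $p\in[0,p_1)$. The even solution to $p''=g(p)$ with $p(0)=p_1$ then decreases to $0$ at some finite $x=l$. Set $r=R(p)$. By Lemma~\ref{lem:arc}, we have $p''\ge\omega p$ and $r''\ge R'(p)g(p)\ge\omega r$. This is the subsolution.

Assume (D). Put $g(r)=\omega r$ for $r\le r_m$ and $g(r)=2\omega r$ for $r\ge r_m$. For small $r_1>0$, the even solution to $r''=g(r)$ with $r(0)=r_1$ increases to $r_+$ at some finite $x=l$. Set $p=R^{-1}(r)$. Then $r''\le\omega r$ and $p''\le g(r)/R'(p)\le\omega p$. This is the supersolution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Suppose that (U) holds and that $U$ is a monotone front. For large $\tau$ we have $\unu(\cdot-\tau)<U$ on $[\tau-l,\tau+l]$. This persists as $\tau$ decreases: it holds at the endpoints, and the strong maximum principle excludes interior contact. Hence $U>u_m$ on $\R$, a contradiction. Condition (D) excludes fronts in the same way. With Lemma~\ref{lem:edge}, this proves the second assertion.

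For the first assertion, consider the problem
\begin{align}\label{eq:BVP}
u''=N(u)\quad\text{on }(-L,L),\qquad u(\pm L)=u_\pm.
\end{align}
Given a continuous $\T$-valued $u$, solve $-w''+Kw=Ku-N(u)$ with the same boundary values. By Lemma~\ref{lem:triangle}(ii) and the maximum principle for the three functions $\ell(w)$, the solution $w$ is $\T$-valued. Schauder's theorem therefore gives a $\T$-valued solution to~\eqref{eq:BVP}. By the strong maximum principle, any such solution satisfies $u_-<u<u_+$ in the interior.

Let $\unu$ be a subsolution on $[-L,L]$ with $\unu(-L)=u_-$ and $\unu<u_+$ on $[-L,L)$. Let $\ovu$ be a supersolution with $\ovu(L)=u_+$ and $\ovu>u_-$ on $(-L,L]$. Then
\begin{align}\label{eq:slide}
\unu(x-\tau)<\ovu(x)\qquad\text{for }0<\tau<2L,\quad \tau-L\le x\le L.
\end{align}
Indeed, this is true for $\tau$ near $2L$, it always holds at the endpoints, and interior contact is impossible. Applied to solutions,~\eqref{eq:slide} shows that the $\T$-valued solution to~\eqref{eq:BVP} is unique and nondecreasing. By uniqueness and compactness, it depends continuously on the parameters.

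Now take $\zeta=\frac74$. By~\eqref{eq:small}, the whole open interval of $f$ between the two folds belongs to $\Rc$. Choose $f_U$ and $f_D$ in this interval at which (U) and (D) hold, respectively. For $f=f_U$ and large $L$, translate the increasing half of the subsolution so that it starts at $-L$, and continue it by its maximal value. The result is again a subsolution, so~\eqref{eq:slide} gives $p(0)>p_m$ for the solution to~\eqref{eq:BVP}. Similarly, $p(0)<p_m$ for $f=f_D$. Hence, for each large $L$, there is an $f$ between $f_U$ and $f_D$ with $p(0)=p_m$. Letting $L\to\infty$, we conclude by Lemma~\ref{lem:compact}.
\end{proof}

\section{Stability and nondegeneracy of switching waves}\label{sec:stab}

In this section, a \emph{front} is a solution $U$ to~\eqref{eq:ODE} with $U(\pm\infty)=u_\pm$, at a parameter in $\mathcal P$ with $2I_->\zeta$. We take $\A$ and $\El$ at $U$, and note that $\El-\lambda=J(\A+\lambda J)$.

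\paragraph*{Essential spectrum.} By~\eqref{eq:DN},
\begin{align}\label{eq:disp}
\det\big(k^2+DN(u_\pm)+\lambda J\big)=(k^2+2I_\pm-\zeta)^2-I_\pm^2+(\lambda+1)^2.
\end{align}
If this vanishes for a real $k$, then $(\lambda+1)^2$ is real and at most $1-\det DN(u_\pm)<1$. So there is $\eta_0\in(0,\frac12)$ such that the asymptotic spatial systems are hyperbolic for all $\lambda$ in $\Sigma=\{\Re\lambda>-\eta_0\}$. By reflection symmetry, their stable subspaces are two-dimensional. For $\lambda\in\Sigma$, it follows from~\cite{Palmer} that $\A+\lambda J$ is Fredholm of index zero, both from $H^2$ to $L^2$ and from $C_b^2$ to $C_b$. Its bounded solutions decay exponentially, and its range is the annihilator of the bounded solutions to the adjoint equation.

We also work on intervals $\Omega=[-a,b]\cap\R$ with $a,b\in(0,\infty]$. We write $X_\Omega$ for the space of functions in $C_b^2(\Omega)$ that satisfy a prescribed Dirichlet or Neumann condition at each finite endpoint. The following bound is of the type used in~\cite{Bengel}.

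\begin{Lemma}[High-frequency bound]\label{lem:high}
For each $\rho>0$ there exist $C,\Lambda>0$ with the following property. Let $\|u\|_{L^\infty},\zeta,|c|\le\rho$. Consider $J(-\partial_x^2+DN(u))+c\partial_x$ on $L^2(\R)$ or, with $c=0$, on an interval with Dirichlet, Neumann, or periodic boundary conditions. Its resolvent exists and is bounded by $C$ for $\Re\lambda\ge-\frac12$, $|\lambda|\ge\Lambda$.
\end{Lemma}

\begin{proof}
In the variables $v_1\pm\iu v_2$, the operator has diagonal entries $-1\pm\iu S_\pm$, where $S_\pm=-\partial_x^2\mp\iu c\partial_x+2|u|^2-\zeta$ are self-adjoint and uniformly bounded below. Its off-diagonal entries are bounded by $\rho^2$. For $\Re\lambda\ge-\frac12$, both diagonal resolvents have norm at most $2$, and at least one has norm $\Oh(|\lambda|^{-1})$. Hence the product of the diagonal resolvent with the off-diagonal part is bounded, and its square has norm $\Oh(|\lambda|^{-1})$. A Neumann series finishes the proof.
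\end{proof}

In particular, the spectrum of $\El$ in $\Sigma$ is bounded and consists of isolated eigenvalues. To handle the eigenvalue $0$, we introduce the bordered operator
\begin{align*}
\B(\lambda)\colon X_\Omega\times\C\to C_b(\Omega)\times\C,\qquad\B(\lambda)(v,\kappa)=\big((\A+\lambda J)v-\kappa\eb,\ v_1(0)\big).
\end{align*}
The next lemma is a simple case of the theory in~\cite{SS}.

\begin{Lemma}[Truncation]\label{lem:trunc}
Let $S\subset\Sigma$ be compact. Suppose that, for $\Omega=\R$, the operator $\A+\lambda J\colon X_\Omega\to C_b(\Omega)$ is invertible for all $\lambda\in S$. Then the same is true for all sufficiently large $a,b\le\infty$, with a uniform bound on the inverse. The same statement holds for $\B(\lambda)$.
\end{Lemma}

\begin{proof}
We treat $\B$; the other case is obtained by deleting $\kappa$. The operators have index zero. On a half-line this holds because $\A+\lambda J$ is a compact perturbation of a constant-coefficient operator, which is invertible by reflection. So it suffices to prove a uniform a-priori bound.

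If this fails, there are $a_j,b_j\to\infty$, $\lambda_j\to\lambda\in S$, and $(v^j,\kappa_j)$ with $\|v^j\|_{L^\infty}+|\kappa_j|=1$ and $\B(\lambda_j)(v^j,\kappa_j)\to0$. By the equation, $v^j$ is bounded in $C_b^2$. Every local limit lies in the kernel of $\B(\lambda)$ on $\R$, so $\kappa_j\to0$ and $v^j\to0$ locally uniformly. Thus $|v^j(x_j)|\ge\frac12$ for some $x_j$ with $|x_j|\to\infty$. A subsequence of $v^j(\cdot+x_j)$ converges to a nonzero bounded solution to $v''=(DN(u_\pm)+\lambda J)v$. It is defined on $\R$, or on a half-line with a Dirichlet or Neumann condition, in which case we extend it by reflection. This contradicts hyperbolicity.
\end{proof}

Where $\B(\lambda)$ is invertible, we define $(v(\lambda),\kappa(\lambda))=\B(\lambda)^{-1}(0,U_1'(0))$. We call a front \emph{regular} if it is spectrally stable, $U_1'(0)>0$, the operator $\B(0)$ is invertible on $\R$, and $\kappa'(0)>0$. In that case $v(0)=U'$ and $\kappa(0)=0$. If $\psi$ spans the kernel of $\A^*$, then $\langle\psi,\eb\rangle\neq0$ because $\B(0)$ is onto. Differentiating in $\lambda$ gives
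\begin{align}\label{eq:kappa}
\kappa'(0)=\frac{\langle\psi,JU'\rangle}{\langle\psi,\eb\rangle}.
\end{align}
The main result of this section is the following.

\begin{Proposition}\label{prop:regular}
Every monotone front is regular.
\end{Proposition}

\paragraph*{The translational eigenvalue.} Let $U$ be a monotone front and put $\phi=U'>0$.

\begin{Lemma}[Nondegeneracy]\label{lem:nondeg}
The kernel of $\A$ is spanned by $\phi$, and the kernel of $\A^*$ is spanned by a function $\psi>0$. Moreover, $\phi_1>\phi_2$ and $\psi_2>\psi_1$. In particular, $\langle\psi,\eb\rangle>0$ and $\langle\psi,J\phi\rangle>0$.
\end{Lemma}

\begin{proof}
Let $\psi\neq0$ be a real element of $\ker\A^*$, and let $|\psi|=(|\psi_1|,|\psi_2|)$. The off-diagonal entries of $DN(U)$ are negative, so Kato's inequality gives $\A^*|\psi|\le0$. Pairing with the positive, exponentially decaying solution $\phi$ to $\A\phi=0$ shows that $\A^*|\psi|=0$. By the strong maximum principle and the strict negativity of the off-diagonal entries, $|\psi|>0$. So the components of a nonzero real element of $\ker\A^*$ have no zeros. Hence this kernel is at most one-dimensional. Since the index is zero and $\A\phi=0$, both kernels are one-dimensional, and we may take $\psi>0$.

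From~\eqref{eq:DN} we compute
\begin{align*}
\big(-\partial_x^2+2I-\zeta+q+s-1\big)(\phi_1-\phi_2)&=2(1-q)\phi_2,\\
\big(-\partial_x^2+2I-\zeta+q+s+1\big)(\psi_2-\psi_1)&=2(1+q)\psi_2.
\end{align*}
By Lemma~\ref{lem:triangle}(i), the potentials and the right-hand sides are positive. So $\phi_1>\phi_2$ and $\psi_2>\psi_1$ by the maximum principle. The last claims follow from~\eqref{eq:e} and $\psi\cdot J\phi=\psi_2\phi_1-\psi_1\phi_2$.
\end{proof}

\paragraph*{Total positivity.} A continuous kernel $G$ on $[-L,L]^2$ is a \emph{Kellogg kernel} if, for all $n\in\N$ and all $x_1<\dots<x_n$ and $y_1<\dots<y_n$ in $(-L,L)$,
\begin{align*}
\det\big(G(x_i,y_j)\big)\ge0,\qquad\det\big(G(x_i,x_j)\big)>0.
\end{align*}
Symmetry is not required. We use two classical facts.
\begin{itemize}
\item[(a)] The Green's function of a positive definite operator $-\partial_x^2+V(x)$, with $V$ continuous and with Dirichlet boundary conditions, is a Kellogg kernel~\cite{GK}.
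\item[(b)] The nonzero spectrum of an integral operator with a Kellogg kernel is an infinite sequence of positive, algebraically simple eigenvalues. This is due to Gantmacher~\cite{Gant}; see~\cite{Pinkus} for a complete proof.
\end{itemize}
Multiplication by a positive continuous function preserves the class of Kellogg kernels. So does composition. Indeed, by the Cauchy--Binet formula, a minor of the composition of $G_1$ and $G_2$ is the integral of $\det(G_1(x_i,t_j))\det(G_2(t_i,y_j))$ over $t_1<\dots<t_n$. The integrand is continuous and nonnegative, and for $y=x$ it is positive at $t=x$.

\begin{Lemma}[Spectrum on bounded intervals]\label{lem:TP}
Let $U$ be a monotone front and let $L>0$. On $[-L,L]$ with Dirichlet boundary conditions, every eigenvalue of $\El$ with $\Re\lambda>-1$ is real and negative.
\end{Lemma}

\begin{proof}
Write $\A=\Ha+J$, where
\begin{align*}
\Ha=\begin{pmatrix}H_1&-s\\-s&H_2\end{pmatrix},\qquad H_1=-\partial_x^2+2I-\zeta+q,\quad H_2=-\partial_x^2+2I-\zeta-q.
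\end{align*}
With $\mu=\lambda+1$, the eigenvalue problem is $(\Ha+\mu J)v=0$, that is,
\begin{align}\label{eq:evp}
H_1v_1=(s+\mu)v_2,\qquad H_2v_2=(s-\mu)v_1.
\end{align}
On $[-L,L]$ we have $s>1$. The function $\phi>0$ solves the differential equations~\eqref{eq:evp} for $\mu=1$. Thus $\phi_i$ is a positive strict supersolution for $H_i$, so the Dirichlet operators $H_1$ and $H_2$ are positive definite. By (a), the operator
\begin{align*}
\K(\mu)=H_1^{-1}(s+\mu)H_2^{-1}(s-\mu),\qquad0\le\mu\le1,
\end{align*}
has a Kellogg kernel. By (b), its nonzero eigenvalues are $\Lambda_1(\mu)>\Lambda_2(\mu)>\dots>0$, all algebraically simple. They are continuous in $\mu$, since $\K(\mu)$ is compact and norm-continuous. If $\Lambda_k(\mu)=1$, then $\mu$ is an eigenvalue of~\eqref{eq:evp}.

Let $n$ be the number of negative eigenvalues of the self-adjoint operator $\Ha$, counted with multiplicity. By completing the square in $v_2$, we see that $n$ is the Morse index of $H_1-sH_2^{-1}s$. This is the number of eigenvalues of $H_1^{-1}sH_2^{-1}s=\K(0)$ that exceed $1$. So $\Lambda_k(0)>1$ for $k\le n$.

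Since $\phi$ has positive boundary values, the maximum principle gives $H_2^{-1}(s-1)\phi_1<\phi_2$ and $H_1^{-1}(s+1)\phi_2<\phi_1$ on $[-L,L]$. Thus $\K(1)\phi_1\le\theta\phi_1$ for some $\theta<1$. As $\K(1)$ preserves positivity, its spectral radius is at most $\theta$. So $\Lambda_k(1)<1$ for all $k$.

Therefore, for each $k\le n$, there is $\mu_k\in(0,1)$ with $\Lambda_k(\mu_k)=1$. The numbers $\mu_1,\dots,\mu_n$ are distinct, because the curves $\Lambda_k$ do not meet.

It remains to show that~\eqref{eq:evp} has at most $n$ distinct eigenvalues with positive real part. If $v,w$ are eigenfunctions for two such eigenvalues $\mu,\mu'$, possibly equal, then
\begin{align*}
-\mu\langle Jv,w\rangle=\langle\Ha v,w\rangle=\langle v,\Ha w\rangle=\overline{\mu'}\langle Jv,w\rangle.
\end{align*}
Since $\mu+\overline{\mu'}\neq0$, we get $\langle\Ha v,w\rangle=0$. Given $n+1$ distinct eigenvalues, their eigenfunctions would thus span an $(n+1)$-dimensional space on which $\Ha$ is injective and its quadratic form vanishes. This space contains some $v\neq0$ orthogonal to the negative spectral subspace of $\Ha$. But then $\langle\Ha v,v\rangle=0$ forces $\Ha v=0$, a contradiction. So $\mu_1,\dots,\mu_n$ are the only eigenvalues with $\Re\mu>0$.
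\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Suppose that $\lambda_0\in\Sigma\setminus(-\infty,0]$ is an eigenvalue of $\El$ on $\R$, with eigenfunction $v$. Take a closed disc in $\Sigma\setminus(-\infty,0]$, centered at $\lambda_0$, whose boundary contains no eigenvalue. By Lemma~\ref{lem:TP}, the inverse of $\A+\lambda J$ on $[-L,L]$ with Dirichlet conditions is analytic on the disc. By Lemma~\ref{lem:trunc}, it is bounded on the boundary uniformly for large $L$. By the maximum modulus principle, it is then uniformly bounded at $\lambda_0$. This is contradicted by cutting off the exponentially decaying function $v$ near $\pm L$.

So all eigenvalues in $\Sigma$ are real and nonpositive, and they are isolated. By Lemma~\ref{lem:nondeg}, the kernel of $\El$ is spanned by $\phi$. The equation $\El w=\phi$, that is, $\A w=-J\phi$, has no solution because $\langle\psi,J\phi\rangle\neq0$. Hence $U$ is spectrally stable. Since $\langle\psi,\eb\rangle>0$ and $\phi_1(0)>0$, the operator $\B(0)$ is injective, hence invertible. Finally, $\kappa'(0)>0$ by~\eqref{eq:kappa}.
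\end{proof}

\paragraph*{Perturbation and continuation.} In perturbation arguments we keep the frame of the unperturbed front, unless stated otherwise.

\begin{Lemma}[The critical eigenvalue]\label{lem:persist}
Let $U$ be a regular front. There exist $\eta,\eps>0$ with the following property. Let $a,b\ge1/\eps$, and consider $\tilde\A=-\partial_x^2-cJ\partial_x+DN(\tilde u)$ on $X_\Omega$, where $N$ is taken at the detuning $\tilde\zeta$. Assume that $\tilde u$ is continuous, that
\begin{align*}
\|\tilde u-U\|_{L^\infty(\Omega)}+|\tilde\zeta-\zeta|+|c|\le\eps,
\end{align*}
and that $c=0$ unless $\Omega=\R$. Then the associated operator $\tilde\B(0)$ has a uniformly bounded inverse, and the associated function $\tilde\kappa$ satisfies $\tilde\kappa'(0)>0$. The spectrum of $J\tilde\A$ in $\{\Re\lambda\ge-\eta\}$ consists of one algebraically simple real eigenvalue, which has the sign of $-\tilde\kappa(0)$.
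\end{Lemma}

\begin{proof}
Choose $\rho>0$ so small that, on $\R$ and for $|\lambda|\le2\rho$, we have $\lambda\in\Sigma$, the operator $\B(\lambda)$ is invertible, and $\Re\kappa'(\lambda)>0$. Then $0$ is the only zero of $\kappa$ in this disc. Choose $\eta\in(0,\rho)$ so that $\El$ has no nonzero spectrum in $\{\Re\lambda\ge-\eta\}$.

By roughness of exponential dichotomies, the discussion after~\eqref{eq:disp} applies to $\tilde\A$ for $\lambda$ in compact subsets of $\Sigma$. So it suffices to study bounded eigenfunctions. Lemmas~\ref{lem:high} and~\ref{lem:trunc} and a Neumann series exclude eigenvalues with $\Re\lambda\ge-\eta$ and $|\lambda|\ge\rho$ if $\eps$ is small. They also show that $\tilde\B(\lambda)$ has a uniformly bounded inverse for $|\lambda|\le2\rho$.

As $\eps\to0$, every local limit of $(\tilde v(\lambda),\tilde\kappa(\lambda))$ solves the unperturbed problem on $\R$. So the bounded analytic functions $\tilde\kappa$ converge to $\kappa$, with their derivatives, uniformly on $|\lambda|\le\rho$. Thus $\tilde\kappa$ has exactly one zero $\tilde\lambda$ there. It is simple, tends to $0$, and is real by symmetry. Since $\tilde\kappa'>0$ on $[-\rho,\rho]$, it has the sign of $-\tilde\kappa(0)$.

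If $v$ is an eigenfunction for $|\lambda|\le\rho$, then $\tilde\B(\lambda)(v,0)=(0,v_1(0))$. So $v$ is a multiple of $\tilde v(\lambda)$ and $\tilde\kappa(\lambda)=0$. Conversely, $\tilde v(\tilde\lambda)$ is an eigenfunction. Suppose that $(\tilde\A+\tilde\lambda J)w=-J\tilde v(\tilde\lambda)$. We may assume $w_1(0)=0$, and then $(w,0)=\partial_\lambda(\tilde v,\tilde\kappa)(\tilde\lambda)$. This contradicts $\tilde\kappa'(\tilde\lambda)\neq0$.
\end{proof}

\begin{Lemma}[Local Maxwell curve]\label{lem:local}
Let $U$ be a monotone front at $(\zeta_0,f_0)\in\Rc$. For $\zeta$ near $\zeta_0$ there is an analytic curve $\zeta\mapsto(\hat f(\zeta),U^\zeta)\in\R\times C_b^2(\R)$ of regular fronts through $(f_0,U)$. Up to translation, it contains all solutions to~\eqref{eq:ODE} that are uniformly close to $U$ and have parameters close to $(\zeta_0,f_0)$. If $(\zeta,\hat f(\zeta))\in\Rc$, then $U^\zeta$ is a monotone front.
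\end{Lemma}

\begin{proof}
The map $(u,f)\mapsto(-u''+N(u),u_1(0)-U_1(0))$ has derivative $\B(0)$ at $(U,f_0)$. So the analytic implicit function theorem gives the curve and its local uniqueness. For large $|x|$, the solution $U^\zeta$ stays in small neighborhoods of the hyperbolic equilibria $u_\pm$, so it converges to them. It is regular by Lemma~\ref{lem:persist}, because the critical eigenvalue must be the translational one.

Let $(\zeta,\hat f(\zeta))\in\Rc$, and use the frame and the triangle $\T$ of this parameter. Fix a large $X$. By Lemma~\ref{lem:compact}, for $\zeta$ close to $\zeta_0$ we have $U^\zeta\in\T$ and $(U^\zeta)'>0$ on $[-X,X]$. By Lemma~\ref{lem:triangle}(iii), there is an inner product $(\cdot,\cdot)$ on $\R^2$ in which $DN$ is positive definite on a ball about $u_-$. The ball contains $U^\zeta(x)$ for $x\le-X$. Let $\Pi$ be the nearest-point projection onto $\T$ in this inner product. It maps the ball into itself. Put $y=U^\zeta-\Pi U^\zeta$. The squared distance to $\T$ is a convex $C^1$-function, so on $(-\infty,-X)$ we have, in the sense of distributions,
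\begin{align*}
\tfrac12(y,y)''\ge\big(y,N(U^\zeta)\big)\ge\big(y,N(\Pi U^\zeta)\big)\ge0.
\end{align*}
The last step uses that $\Pi U^\zeta-N(\Pi U^\zeta)/K\in\T$. The convex function $(y,y)$ vanishes at $-X$ and at $-\infty$, so $y=0$. The same argument applies on $(X,\infty)$. Hence $U^\zeta$ takes its values in $\T$.

Now $1-DN(U^\zeta)/K$ preserves the closed positive quadrant. We repeat the argument for the solution $(U^\zeta)'$ to the linearized equation, with the quadrant in place of $\T$, and obtain $(U^\zeta)'\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
Start from the front of Proposition~\ref{prop:exist}. Let $\mathcal Z\ni\frac74$ be the maximal interval of detunings over which it continues as a continuous branch of monotone fronts, with pump amplitude $f_M(\zeta)$. By Lemma~\ref{lem:local}, the branch is unique up to translation and $f_M$ is analytic.

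Let $\bar\zeta>\sqrt3$ be an endpoint of $\mathcal Z$. Along some sequence $\zeta_j\to\bar\zeta$ in $\mathcal Z$, the parameters converge in $\overline\Rc$. By Proposition~\ref{prop:exist}, the limit is not a fold, so it lies in $\Rc$. By Lemma~\ref{lem:compact}, a subsequence of translated fronts converges uniformly to a monotone front. For large $j$ these fronts lie on the local Maxwell curve of the limit. By local uniqueness, the branch follows that curve between $\zeta_j$ and $\bar\zeta$. Hence $\bar\zeta\in\mathcal Z$, and $d_+>\frac13$ at $\bar\zeta$ by Proposition~\ref{prop:exist}. If $I_->1$ held there too, Lemma~\ref{lem:local} would extend the branch past $\bar\zeta$. So $I_-=1$ at $\bar\zeta$.

In view of~\eqref{eq:small}, we conclude that $\mathcal Z=(\sqrt3,\zeta_*]$ with $\zeta_*>\frac74$. At $\zeta_*$, the relations~\eqref{eq:vieta} give $d_m=1-d_+$ and $\zeta_*=2-d_+(1-d_+)$. Since $\frac13<d_+<\frac12$, we get $\zeta_*<\frac{16}9$.

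Lemma~\ref{lem:local} continues the branch, as a branch of regular fronts, to an interval $(\zeta_*,\zeta_*+\delta)$. Along it $I_--1$ is analytic up to and including $\zeta_*$. After shrinking $\delta$, this function is either nonnegative or negative on the whole interval. The first case contradicts the last assertion of Lemma~\ref{lem:local} and the maximality of $\mathcal Z$. So $I_-<1$ there. All fronts on the branch are regular, which proves (i).

Fronts of speed $c$ solve $-u''+N(u)-cJu'=0$. Since $\B(0)$ is invertible, we can solve for $(u,f)$ as an analytic function of small $c$. The solutions converge to $u_\pm$ by hyperbolicity. Differentiating at $c=0$, pairing with $\psi$, and using~\eqref{eq:kappa} gives $\partial_cf=-\kappa'(0)<0$. Spectral stability follows from Lemma~\ref{lem:persist}. This proves (ii).

For $\zeta\le\zeta_*$ we have $U_1\ge|U_2|$ by Lemma~\ref{lem:triangle}(i), and $U_1'>U_2'>0$ by Lemma~\ref{lem:nondeg}. So $U\cdot U'>0$. For $\zeta>\zeta_*$, the eigenvalues of $DN(u_-)$ are $\nu^2$ and $\bar\nu^2$, with $\nu$ as in~\eqref{eq:nu}. Variation of constants gives, as $x\to-\infty$,
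\begin{align}\label{eq:tails}
U(x)-u_-=2\Re(\eu^{\nu x}\vb)+\Oh(\eu^{2\alpha x}),\qquad\psi(x)=2\Re(\eu^{\nu x}\wb)+\Oh(\eu^{2\alpha x}),
\end{align}
and these expansions may be differentiated twice. Here $DN(u_-)\vb=\nu^2\vb$ and $DN(u_-)^\top\wb=\nu^2\wb$. Both vectors are nonzero: the two unstable spatial eigenvalues have real part $\alpha$, so no nontrivial solution decays faster. Since $\vb$ and $\bar\vb$ span $\C^2$, we have $u_-\cdot\vb\neq0$. Hence $|U|^2-I_-$ oscillates, which proves (iii).
\end{proof}

\section{Existence and stability of dark pulses}\label{sec:pulses}

Fix $\zeta\in(\zeta_*,\zeta_*+\delta)$, and let $U$ be the regular front at $f=f_M$. It is $C^1$-close to the monotone front at $\zeta_*$. After shrinking $\delta$, we may therefore assume that $U_1$ takes the value $U_1(0)$ only at $0$, and that this value lies strictly between the limits of $U_1$. In this section $N$ denotes the nonlinearity at $f_M$, so that the stationary equation at $f$ reads $-u''+N(u)=(f-f_M)\eb$.

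\begin{Lemma}[Fronts with Neumann boundary conditions]\label{lem:neumann}
There exist $\eps_0,L_0>0$ such that for $a\in[L_0,\infty)$ and $b\in[L_0,\infty]$ the problem
\begin{align*}
-u''+N(u)=(f-f_M)\eb\quad\text{on }\Omega,\qquad u_1(0)=U_1(0),
\end{align*}
with Neumann conditions at the finite endpoints, has a unique solution $(u^{a,b},f^{a,b})$ with $\|u-U\|_{L^\infty(\Omega)}+|f-f_M|\le\eps_0$. It converges to $(U,f_M)$ in $C_b^2(\Omega)\times\R$ as $a,b\to\infty$.

Let $\kappa^{a,b}$ be the value $\tilde\kappa(0)$ from Lemma~\ref{lem:persist} for $\tilde u=u^{a,b}$ and Neumann conditions. Then $f^{a,b}$ and $\kappa^{a,b}$ are continuous on $[L_0,\infty)\times[L_0,\infty]$.
\end{Lemma}

\begin{proof}
We modify $U$ near the endpoints, by a term of size $|U'(-a)|+|U'(b)|$, so that it satisfies the boundary conditions. The residual tends to zero as $a,b\to\infty$, and the bordered linearization has a uniformly bounded inverse by Lemma~\ref{lem:persist}. The contraction principle gives existence, uniqueness, and convergence.

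If $(a_j,b_j)\to(a,b)$, then every local limit of the solutions solves the problem for $(a,b)$ and obeys the same bound. So continuity of $f^{a,b}$ follows from uniqueness. The same argument applies to the linear problem that defines $\kappa^{a,b}$.
\end{proof}

We set $f_L=f^{L,\infty}$ and $u_L(x)=u^{L,\infty}(|x|-L)$. This is an even stationary solution on $\R$. It converges to the high state by hyperbolicity. On $[0,\infty)$ it solves a Neumann problem with the side condition $(u_L)_1(L)=U_1(0)$. The implicit function theorem in $C_b^2([0,\infty))\times\R$ shows that $(u_L,f_L)$ is $C^1$ in $L$. A dot will denote $\partial_L$.

\paragraph*{The bifurcation equation.} Put $Z=U-u_-$. By~\eqref{eq:tails}, the functions $Z$ and $\psi$ and their first two derivatives are bounded by $C\eu^{\alpha x}$ on $\R$.

\begin{Lemma}[Expansion of the branch]\label{lem:expansion}
For $x\ge0$, write $u_L(x)=U(x-L)+Z(-x-L)+w(x)$. Then $\|w\|_{C^1}+\|\dot w\|_{L^\infty}\le C\eu^{-2\alpha L}$, and
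\begin{align}\label{eq:bif}
f_L-f_M=-\frac{(\psi\cdot Z)'(-L)}{\langle\psi,\eb\rangle}+\Oh(\eu^{-3\alpha L}),\qquad
\dot f_L=\frac{(\psi\cdot Z)''(-L)}{\langle\psi,\eb\rangle}+\Oh(\eu^{-3\alpha L}).
\end{align}
\end{Lemma}

\begin{proof}
Let $Z_\pm(x)=Z(\pm x-L)$ and $\varphi=f_L-f_M$. Both $u_-+Z_+$ and $u_-+Z_-$ solve~\eqref{eq:ODE}. Hence
\begin{align}\label{eq:w}
-w''+N(u_-+Z_++Z_-+w)-N(u_-+Z_+)-N(u_-+Z_-)=\varphi\eb,
\end{align}
with $w'(0)=0$ and $w_1(L)=-Z_1(-2L)$. Since $N(u_-)=0$, the left-hand side of~\eqref{eq:w} at $w=0$ is $\Oh(|Z_+||Z_-|)=\Oh(\eu^{-2\alpha L})$, uniformly in $x\ge0$. By Lemma~\ref{lem:neumann}, $w\to0$ uniformly as $L\to\infty$. So the remaining terms equal $(-\partial_x^2+DN(U(\cdot-L))+o(1))w$. The uniform bound on the inverse of $\B(0)$ yields $\|w\|_{C^2}+|\varphi|\le C\eu^{-2\alpha L}$.

Differentiating~\eqref{eq:w} with respect to $L$ gives
\begin{align*}
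\big(-\partial_x^2+DN(u_L)\big)\dot w-\dot\varphi\eb=\sum_\pm\big(DN(u_L)-DN(u_-+Z_\pm)\big)Z'(\pm x-L).
\end{align*}
The right-hand side is $\Oh(\eu^{-2\alpha L})$, because $u_L-(u_-+Z_\pm)=Z_\mp+w$. Moreover, $\dot w'(0)=0$ and $\dot w_1(L)=2Z_1'(-2L)-w_1'(L)=\Oh(\eu^{-2\alpha L})$. Hence $\|\dot w\|_{C^2}+|\dot\varphi|\le C\eu^{-2\alpha L}$.

Now put $v=Z_-+w$, so that $|v|+|\dot v|\le C(\eu^{-\alpha(x+L)}+\eu^{-2\alpha L})$. It satisfies
\begin{align*}
\big(-\partial_x^2+DN(U(\cdot-L))\big)v=\varphi\eb-Q,\qquad|Q|+|\dot Q|\le C(|v|+|\dot v|)^2,
\end{align*}
where $Q$ is the Taylor remainder of $N$ at $U(\cdot-L)$. We pair with $\psi(\cdot-L)$ and integrate by parts over $(0,\infty)$. Using $v'(0)=-Z'(-L)$ and $v(0)=Z(-L)+w(0)$, we obtain
\begin{align*}
\varphi\int_{-L}^\infty\psi\cdot\eb\de x=-(\psi\cdot Z)'(-L)-\psi'(-L)\cdot w(0)+\int_0^\infty\psi(x-L)\cdot Q\de x.
\end{align*}
The last two terms and their $L$-derivatives are $\Oh(\eu^{-3\alpha L})$. Here we use the exponential bound on $\psi$ and $\psi'$ and the fact that both are integrable. The same estimate holds for $\varphi\int_{-\infty}^{-L}\psi\cdot\eb\de x$ and its $L$-derivative. This proves~\eqref{eq:bif}.
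\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:snake}]
Assertion (i) follows from Lemma~\ref{lem:expansion}.

Consider the vectors in~\eqref{eq:tails}. Since $\nu^2\neq\bar\nu^2$, we have $\wb\cdot\bar\vb=0$, and therefore $\wb\cdot\vb\neq0$. Thus the product $\psi\cdot Z$ has no nonoscillatory term at leading order:
\begin{align*}
\psi\cdot Z=2\Re\big(\wb\cdot\vb\,\eu^{2\nu x}\big)+\Oh(\eu^{3\alpha x}),
\end{align*}
and this may be differentiated twice. Inserting it into~\eqref{eq:bif} proves (ii), with $\chi=-4\nu\,\wb\cdot\vb/\langle\psi,\eb\rangle\neq0$.

The linearization about $u_L$ preserves even and odd functions. On these subspaces it is equivalent to the Neumann and the Dirichlet problem on the half-line. By Lemma~\ref{lem:persist}, each has exactly one spectral point in $\{\Re\lambda\ge-\eta\}$, an algebraically simple real eigenvalue. In the odd subspace it is $0$, with eigenfunction $u_L'$. In the even subspace it has the sign of $-\kappa^{L,\infty}$. Differentiating the stationary equation gives
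\begin{align*}
\big(-\partial_x^2+DN(u_L)\big)\dot u_L=\dot f_L\eb,\qquad\dot u_L'(0)=0.
\end{align*}
Moreover, $(\dot u_L)_1(L)=-U_1'(0)+o(1)$ by Lemma~\ref{lem:expansion}. Comparing with the problem that defines $\kappa^{L,\infty}$, we find
\begin{align}\label{eq:sign}
\dot f_L=-(1+o(1))\kappa^{L,\infty}.
\end{align}
After increasing $L_0$, the even eigenvalue thus has the sign of $\dot f_L$, which proves (iii).

By (ii), the function $\eu^{2\alpha L}(f_L-f_M)$ is $C^1$-close to $|\chi|\cos(2\beta L-\arg\chi)$ for large $L$. So there are infinitely many $L$ with $f_L=f_M$ and $\dot f_L<0$. By $C^1$-closeness to $U$, the set where $(u_L)_1<U_1(0)$ is exactly $(-L,L)$. Hence different $L$ give pulses that are not translates of each other.
\end{proof}

\begin{Remark}\label{rem:monotone}
Lemmas~\ref{lem:neumann} and~\ref{lem:expansion} and formula~\eqref{eq:sign} also hold at Maxwell points with $I_->1$, in particular for $\zeta\le\frac74$, if $\alpha^2$ denotes the smaller eigenvalue of $DN(u_-)$. The left and right eigenvectors for the larger eigenvalue have components of opposite signs. Since $Z$ and $\psi$ are positive, both must be asymptotic to $\eu^{\alpha x}$ times a positive vector as $x\to-\infty$. Then~\eqref{eq:bif} gives $\dot f_L>0$ for all large $L$. So in this regime the branch does not snake, and its wide pulses are all unstable.
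\end{Remark}

\begin{proof}[Proof of Corollary~\ref{cor:combs}]
Choose $M$ disjoint intervals $[a_k^-,a_k^+]\subset[L_0,\infty)$ on which $\dot f_L<0$ and such that $f_{a_k^-}>f_M>f_{a_k^+}$. By~\eqref{eq:sign}, we have $\kappa^{a,\infty}>0$ on these intervals. By the continuity in Lemma~\ref{lem:neumann}, there are $\eps,T_0>0$ such that, for $T\ge T_0$ and all $k$,
\begin{align*}
\kappa^{a,T/2-a}>0\quad\text{for }a\in[a_k^-,a_k^+],\qquad f^{a_k^-,T/2-a_k^-}>f_M+\eps,\qquad f^{a_k^+,T/2-a_k^+}<f_M-\eps.
\end{align*}
Given $f$ with $|f-f_M|<\eps$, the intermediate value theorem yields $a_k\in[a_k^-,a_k^+]$ with $f^{a_k,T/2-a_k}=f$. Reflecting $u^{a_k,T/2-a_k}(\cdot-a_k)$ about $0$ and $T/2$ gives an even $T$-periodic stationary solution. On each period, its first component lies below $U_1(0)$ exactly on one interval of length $2a_k$. So the $M$ solutions are not translates of each other.

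The linearization on $L^2_\per(0,T)$ splits into the Neumann and the Dirichlet problem on $[0,T/2]$. By Lemma~\ref{lem:persist}, each has one algebraically simple eigenvalue in $\{\Re\lambda\ge-\eta\}$ and no other spectrum there. The Dirichlet eigenvalue is the translational one. The Neumann eigenvalue is negative, because $\kappa^{a_k,T/2-a_k}>0$.
\end{proof}

\paragraph*{Nonlinear stability.} The final step is standard; compare~\cite{Bengel}.

\begin{proof}[Proof of Proposition~\ref{prop:nonlinear}]
The operator $\El$ is a bounded perturbation of a skew-adjoint operator, so it generates a $C_0$-group on $L^2$. Let $P$ be the spectral projection onto the span of $\unu'$. By spectral stability and Lemma~\ref{lem:high}, the resolvent of the restriction of $\El$ to $\ker P$ is uniformly bounded on a half-plane $\{\Re\lambda\ge-3\eta\}$. The Gearhart--Pr\"uss theorem~\cite{Pruess} gives $\|\eu^{\El t}(1-P)\|\le C\eu^{-2\eta t}$ on $L^2$. The same bound holds on the domain $H^2$ of $\El$ and, by interpolation, on $H^1$.

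Since $H^1$ is an algebra, the equation is locally well-posed in $\unu+H^1$. As long as $u(t)$ is close to $\unu$, we can write $u=\unu(\cdot+\gamma)+v$ with $Pv=0$. Then
\begin{align*}
v_t+\gamma_t\,\unu'(\cdot+\gamma)=\El v+\mathcal N,\qquad\|\mathcal N\|_{H^1}\le C\big(|\gamma|+\|v\|_{H^1}\big)\|v\|_{H^1}.
\end{align*}
Applying $P$ gives $|\gamma_t|\le C\|\mathcal N\|_{H^1}$. Applying $1-P$ and Duhamel's formula, we find that
\begin{align*}
m(t)=\sup_{0\le\tau\le t}\big(|\gamma(\tau)|+\eu^{\eta\tau}\|v(\tau)\|_{H^1}\big)
\end{align*}
obeys $m(t)\le C\|v_0\|_{H^1}+Cm(t)^2$ while it is small. By continuity, $m(t)\le2C\|v_0\|_{H^1}$ for all $t\ge0$ if $v_0$ is small. In particular, $|\gamma_t|\le C\eu^{-\eta t}\|v_0\|_{H^1}$, so $\gamma$ converges exponentially to a limit $\gamma_\infty$. The claim follows.
\end{proof}

\appendix
\section{Technical computations}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:arc}]
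Put $z=\Gamma(d)-u_-=hu_-(d+\iu)$. By the definition of $h$,
\begin{align*}
n:=|\Gamma|^2-I_-=I_-h\big(2d+h(1+d^2)\big)=h(1+d^2),
\end{align*}
so $nu_-=(d-\iu)z$. Using $N(u_-)=0$, we get
\begin{align*}
N(\Gamma)=(n-d_-+\iu)z+nu_-=(n+d-d_-)z.
\end{align*}
By~\eqref{eq:vieta}, we have $n+d-d_-=(1+d^2)/I_--d-d_-=\omega(d)$. For $j\in\{m,+\}$, the identity $\omega(d_j)=0$ says that $h(d_j)=(d_--d_j)/(1+d_j^2)\ge0$. Hence $d_j\le d_0$ and $\Gamma(d_j)=u_-(d_--\iu)/(d_j-\iu)=u_j$.

Now let $\frac13\le d<d_0$. Then
\begin{align*}
0<h\le\frac{(1-d)^2}{1+d^2},\qquad h'=-\frac{2(1-d^2)}{(1+d^2)^2},\qquad h''=\frac{4d(3-d^2)}{(1+d^2)^3}.
\end{align*}
So $\xi:=h/|h'|$ satisfies $0<\xi\le\frac12(1-d)$. Therefore the derivatives
\begin{align*}
p_d=-|h'|(1+d-\xi),\qquad r_d=-|h'|(1-d+\xi)
\end{align*}
are negative, and
\begin{align*}
\frac{R}{pR'}=\frac{1-\xi/(1+d)}{1+\xi/(1-d)}\in\Big[\frac{3/4}{3/2},1\Big]=\Big[\frac12,1\Big].
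\end{align*}
Finally, $R''=2\big(2(h')^2-hh''\big)/|p_d|^3$. This is positive, because
\begin{align*}
hh''\le\frac{12d(1-d)^2}{(1+d^2)^4}<\frac{8(1+d)^2(1-d)^2}{(1+d^2)^4}=2(h')^2.&\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $d_+=\frac13$. By~\eqref{eq:vieta} and $I_-\ge1$, we have $d_m\ge\frac23$. Also $1=I_-d_-+\frac13d_m>d_m^2+\frac23d_m$. So $d_m<\frac{11}{15}$ and $I_-<\frac{16}{15}$.

On $[\frac23,d_0]$ we have $I_-\omega\le(d-\frac23)(d-\frac13)$ and $p\le\frac{15}{13}(1-d)^2$. Enlarging the domain of integration from $[d_m,d_0]$ to $[\frac23,d_0]$ and integrating by parts, we obtain
\begin{align*}
I_-\int_0^{p_m}\omega p\de p&\le\int_{2/3}^{d_0}(2d-1)\frac{p^2}2\de d\\
&\le\frac{225}{338}\int_{2/3}^1(2d-1)(1-d)^4\de d=\frac{225}{338}\cdot\frac4{10935}<\frac1{4000}.
\end{align*}
On $[\frac25,\frac35]$ we have $I_-|\omega|\ge(\frac23-d)(d-\frac13)\ge\frac4{225}$. At $d=\frac25$ we have $p>\frac75\big(\frac{15}{16}-\frac{20}{29}\big)>\frac13$, and at $d=\frac35$ we have $p\le\frac{16}{85}<\frac15$. Therefore
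\begin{align*}
\frac{I_-}2\int_{p_m}^{p_+}|\omega|p\de p\ge\frac12\cdot\frac4{225}\cdot\frac12\Big(\frac19-\frac1{25}\Big)=\frac{16}{50625}>\frac1{4000},
\end{align*}
which proves (U).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Albert} J.~P. Albert. Positivity properties and stability of solitary-wave solutions of model equations for long waves. \emph{Comm. Partial Differential Equations}, 17:1--22, 1992.

\bibitem{Bengel} L.~Bengel. Stability of solitary wave solutions in the Lugiato--Lefever equation. \emph{Z. Angew. Math. Phys.}, 75:130, 2024.

\bibitem{BdR25} L.~Bengel and B.~de~Rijk. Existence and stability of soliton-based frequency combs in the Lugiato--Lefever equation. arXiv:2502.03189, 2025.

\bibitem{BdR26} L.~Bengel and B.~de~Rijk. Dissipative bright and dark pulses under periodic forcing. arXiv:2608.14077, 2026.

\bibitem{BN} H.~Berestycki and L.~Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.}, 22:1--37, 1991.

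\bibitem{vdB} J.~B. van~den Berg. The phase-plane picture for a class of fourth-order conservative differential equations. \emph{J. Differential Equations}, 161:110--153, 2000.

\bibitem{Coen} S.~Coen, M.~Tlidi, Ph.~Emplit, and M.~Haelterman. Convection versus dispersion in optical bistability. \emph{Phys. Rev. Lett.}, 83:2328--2331, 1999.

\bibitem{DH} L.~Delcey and M.~Haragus. Periodic waves of the Lugiato--Lefever equation at the onset of Turing instability. \emph{Philos. Trans. Roy. Soc. A}, 376:20170188, 2018.

\bibitem{Gant} F.~R. Gantmacher. Sur les noyaux de Kellogg non sym\'etriques. \emph{C. R. (Doklady) Acad. Sci. URSS}, 1:3--5, 1936.

\bibitem{GK} F.~R. Gantmacher and M.~G. Krein. \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}. AMS Chelsea, revised edition, 2002.

\bibitem{Godey} C.~Godey. A bifurcation analysis for the Lugiato--Lefever equation. \emph{Eur. Phys. J. D}, 71:131, 2017.

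\bibitem{HTK} T.~Herr, A.~Tikan, and T.~J. Kippenberg. Frequency combs and coherent dissipative structures in nonlinear optical microresonators. arXiv:2604.05897, 2026.

\bibitem{KKS} T.~Kapitula, P.~G. Kevrekidis, and B.~Sandstede. Counting eigenvalues via the Krein signature in infinite-dimensional Hamiltonian systems. \emph{Phys. D}, 195:263--282, 2004.

\bibitem{KW} J.~Knobloch and T.~Wagenknecht. Homoclinic snaking near a heteroclinic cycle in reversible systems. \emph{Phys. D}, 206:82--93, 2005.

\bibitem{KM} R.~Koll\'ar and P.~D. Miller. Graphical Krein signature theory and Evans--Krein functions. \emph{SIAM Rev.}, 56:73--123, 2014.

\bibitem{LL} L.~A. Lugiato and R.~Lefever. Spatial dissipative structures in passive optical systems. \emph{Phys. Rev. Lett.}, 58:2209--2211, 1987.

\bibitem{MR} R.~Mandel and W.~Reichel. A priori bounds and global bifurcation results for frequency combs modeled by the Lugiato--Lefever equation. \emph{SIAM J. Appl. Math.}, 77:315--345, 2017.

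\bibitem{Murdoch} S.~G. Murdoch, F.~Leo, X.~Xue, S.~Coen, and M.~Erkintalo. Temporal dissipative solitons and optical frequency combs in coherently driven Kerr resonators. arXiv:2606.20026, 2026.

\bibitem{Palmer} K.~J. Palmer. Exponential dichotomies and transversal homoclinic points. \emph{J. Differential Equations}, 55:225--256, 1984.

\bibitem{PKGG} P.~Parra-Rivas, E.~Knobloch, D.~Gomila, and L.~Gelens. Dark solitons in the Lugiato--Lefever equation with normal dispersion. \emph{Phys. Rev. A}, 93:063839, 2016.

\bibitem{PT} L.~A. Peletier and W.~C. Troy. \emph{Spatial Patterns: Higher Order Models in Physics and Mechanics}. Birkh\"auser, 2001.

\bibitem{Pinkus} A.~Pinkus. Spectral properties of totally positive kernels and matrices. In \emph{Total Positivity and its Applications}, pages 477--511. Kluwer, 1996.

\bibitem{Pruess} J.~Pr\"uss. On the spectrum of $C_0$-semigroups. \emph{Trans. Amer. Math. Soc.}, 284:847--857, 1984.

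\bibitem{Sandstede} B.~Sandstede. Stability of multiple-pulse solutions. \emph{Trans. Amer. Math. Soc.}, 350:429--472, 1998.

\bibitem{SS} B.~Sandstede and A.~Scheel. Absolute and convective instabilities of waves on unbounded and large bounded domains. \emph{Phys. D}, 145:233--277, 2000.

\bibitem{VVV} A.~I. Volpert, V.~A. Volpert, and V.~A. Volpert. \emph{Traveling Wave Solutions of Parabolic Systems}. American Mathematical Society, 1994.

\bibitem{Wein} H.~F. Weinberger. Invariant sets for weakly coupled parabolic and elliptic systems. \emph{Rend. Mat. (6)}, 8:295--310, 1975.

\bibitem{Xue} X.~Xue et~al. Mode-locked dark pulse Kerr combs in normal-dispersion microresonators. \emph{Nature Photonics}, 9:594--600, 2015.

\end{thebibliography}

\end{document}
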